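\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Unitary and Renormalizable Quantum Field Theory on the Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the tangent-bundle (TB) gauge theory with local group
$[SU(3)_c\times SU(2)_L\times E^c(2)]/\mathbb{Z}_3$ is a consistent
perturbative quantum field theory. This was previously known only for its
projected color sector. A constant kinetic form admits no positive physical
state space, and every positive kinetic form supplies a compensator field on
the vertical plane. With this field the truncation to finitely many vertical
modes is exactly gauge invariant. All its anomalies, including those of the
non-diagonal generators, reduce to the diagonal sums and Witten's parity
condition. For couplings of dimension at most four, a tree-unitary theory
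without further vector fields exists if and only if a combination
$Y-\zeta\kappa$ of hypercharge and central charge arranges the fermions in
complete $SU(2)$ weight strings. When the anomalies cancel, it is
renormalizable and unitary to all orders, because a local change of variables
maps it to a compact Higgs theory. For Standard-Model fermions the criterion
forces $\kappa\propto Y$ for any number of families. It also excludes the
previously proposed chiral dark spectrum. We give a minimal model in which the
compensator is the center of the lowest-level vertical condensate and color is
asymptotically free with all vertical gauge fields dynamical.
\end{abstract}

\textbf{1. Introduction}

The predictive power of the Standard Model (SM) rests on three properties. Its
physical states have positive norm, its gauge anomalies cancel, and its
divergences are absorbed by finitely many parameters. The SM does not explain
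its gauge group or the charges of its fermions, and this has motivated many
geometric extensions. For each extension the three properties have to be
established anew.

In Refs.~\cite{I1,H} Herrmann derives internal gauge structure from the fibers
of the tangent bundle. Hypercharge becomes the rotation generator of the
centrally extended Euclidean group $E^c(2)$. The other generators give two
bosons $B^\pm$ of electric charge $\pm1/2$ and a neutral boson coupled to a
central charge $\kappa$. Reference~\cite{H} shows that the color sector,
projected onto selected vertical modes, has the BRST symmetry and the one-loop
beta function of QCD. It obtains $\kappa\propto Y$ when one family without a
right-handed neutrino cancels its diagonal anomalies by itself. It leaves open
the positivity of the physical states and the anomalies of the non-diagonal
generators, and it does not renormalize the extended electroweak sector.

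The difficulty is that $E^c(2)$ is neither compact nor semisimple.
Tseytlin~\cite{Tsey} found that its pure gauge theory is finite on shell but
apparently nonunitary. For noncompact groups, positive energy can be obtained
from a scalar-dependent kinetic form, as shown by Cahill~\cite{Cah} and by Julia
and Luciani~\cite{JL}. Inoue, Kubo and Yamatsu~\cite{IKY} argued that the
noncompact symmetry must then be spontaneously broken, and treated the result as
a nonrenormalizable effective theory. Renormalizability is also listed as open
in a recent model with a dynamical internal metric~\cite{Wach}. We use the
compensator idea of these works. A scalar-dependent kinetic form alone will turn
out to be insufficient.

Our main result is a necessary and sufficient condition on the fermion spectrum,
Eq.~(4.3), for a positive TB theory to satisfy the high-energy unitarity bounds.
Every anomaly-free spectrum obeying it is realized by a theory that is
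renormalizable and unitary to all orders. The theory has exact local $E^c(2)$
invariance and the same vector fields as Ref.~\cite{H}. This extends the
consistency statement of that paper from the color sector to the whole internal
gauge group. The necessity part uses the theorem of Cornwall, Levin and
Tiktopoulos~\cite{CLT}. The sufficiency part uses the standard renormalization
theory of compact gauge groups.

The condition is stronger than anomaly cancellation. It gives $\kappa\propto Y$
without the single-family assumption, and it rules out the dark spectrum of
Ref.~\cite{H}. It also shows that the central extension is indispensable, since
no solution exists when the quark doublet has $\kappa=0$.

Section~2 derives the compensator and the BRST structure. Section~3 treats local
and global anomalies. Section~4 proves the main result. Section~5 gives the
minimal model and its beta functions, and Section~6 concludes.

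\bigskip
\textbf{2. Geometric framework and positivity on the tangent bundle}

\medskip
2.1 Vertical group and its compact subgroup

We work in Minkowski space with signature $(+,-,-,-)$ and absorb the couplings
into the potentials. The generators of $e^c(2)$ satisfy
\begin{equation}
[T_1,T_2]=iE,\qquad [T_3,T_1]=iT_2,\qquad [T_3,T_2]=-iT_1,  \tag{2.1}
\end{equation}
with $E$ central. The gauge group of Ref.~\cite{H} is
\begin{equation}
G=\frac{SU(3)_c\times SU(2)_L\times E^c(2)}
{\langle(e^{2\pi i/3},1,e^{-2\pi iT_3})\rangle},  \tag{2.2}
\end{equation}
where the subgroups generated by $T_3$ and $E$ have periods $6\pi$ and $2\pi$.
Their eigenvalues are $Y$ and $\kappa\in\mathbb{Z}$. The electric charge is
$Q=I_3+Y/2$, and the quark doublet has $Y_Q=1/3$.

For $\kappa\neq0$, matter fields depend on a point $\xi$ of the vertical plane,
with
\[
T_1=-i\frac{\partial}{\partial\xi_1}+\frac{\kappa}{2}\xi_2,\qquad
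T_2=-i\frac{\partial}{\partial\xi_2}-\frac{\kappa}{2}\xi_1 .
\]
They are expanded in the orthonormal Landau functions $h_{nm\kappa}(\xi)$ of
Ref.~\cite{H}. Here $Y=m+1/3$ for color triplets and $Y=m$ for color singlets.
For $\kappa=0$ we use the representations with $T_1=T_2=0$.

The covariant derivative is $D=d-i\mathcal{A}$. The $E^c(2)$ part of
$\mathcal{A}$ is $B^1T_1+B^2T_2+BT_3+CE$, with curvatures
\begin{align}
F^1&=dB^1-B\wedge B^2, & F^3&=dB, \notag\\
F^2&=dB^2+B\wedge B^1, & F^E&=dC+B^1\wedge B^2 .  \tag{2.3}
\end{align}

Let $K\subset G$ be the compact subgroup whose algebra $\mathfrak{k}$ omits
$T_1$ and $T_2$. For $\phi\in\mathbb{R}^2$ put
$L(\phi)=\exp i(\phi_1T_1+\phi_2T_2)$. The commutator series terminate and give
\begin{align}
L^{-1}T_1L&=T_1-\phi_2E,\qquad L^{-1}T_2L=T_2+\phi_1E, \notag\\
L^{-1}T_3L&=T_3+\phi_2T_1-\phi_1T_2-\tfrac12|\phi|^2E, \notag\\
iL^{-1}dL&=-d\phi_1T_1-d\phi_2T_2
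-\tfrac12(\phi_1d\phi_2-\phi_2d\phi_1)E .  \tag{2.4}
\end{align}
Each element of $G$ has a unique factorization $L(\phi)k$ with $k\in K$. The
relation
\begin{equation}
gL(\phi)=L(g\cdot\phi)\,k(g,\phi)  \tag{2.5}
\end{equation}
therefore defines an action of $G$ on the plane. The element $L(z)$ translates
$\phi$ by $z$, and $e^{i\theta T_3}$ rotates it. Infinitesimally,
\begin{equation}
\delta\phi_1=z_1+\theta\phi_2,\qquad \delta\phi_2=z_2-\theta\phi_1 . \tag{2.6}
\end{equation}
We call a scalar field with this transformation law a compensator.

\medskip
2.2 Kinetic form and physical states

Let $\Phi$ stand for all scalar fields. Expand a Lorentz- and gauge-invariant
Lagrangian about constant $\Phi$ and $\mathcal{A}=0$. We assume that its
quadratic part is of second order and that all potentials are dynamical. The
spatially transverse potentials then have a kinetic term
$\frac12\mathcal{N}_{AB}(\Phi)\dot{\mathcal{A}}^A_j\dot{\mathcal{A}}^B_j$ with
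nondegenerate $\mathcal{N}$.

In the free theory about a vacuum, consider
$O=n_A\int d^3x\,f_j\mathcal{A}^A_j$, where $n$ is real and $f$ is a real
divergence-free test function. The linearized BRST variation of a potential is a
gradient, so $O$ is BRST invariant. The canonical commutation relations and
$\dot O=i[P^0,O]$ give
\begin{equation}
2\langle0|O\,P^0\,O|0\rangle=-i\langle0|[O,\dot O]|0\rangle
=n_An_B(\mathcal{N}^{-1})^{AB}\int d^3x\,f_jf_j .  \tag{2.7}
\end{equation}
The left side is nonnegative if physical states have nonnegative norm and
energy. Hence $\mathcal{N}$ must be positive definite in the vacuum. Mass terms
and gauge fixing do not enter (2.7).

Invariance under constant $g\in G$ means that
\begin{equation}
\mathcal{N}_{g\Phi}(gyg^{-1},gy'g^{-1})=\mathcal{N}_\Phi(y,y')  \tag{2.8}
\end{equation}
for all generators $y,y'$. A constant form is thus invariant, and it satisfies
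\[
\mathcal{N}(E,E)=\mathcal{N}(-i[T_1,T_2],E)=\mathcal{N}(T_1,-i[T_2,E])=0 .
\]
It cannot be positive definite. The gauge action (2.44) of Ref.~\cite{H}
therefore has no positive physical state space with nonnegative energy, whatever
its parameter $k$ and whatever masses the Higgs sector generates. That action has
to be changed.

\medskip
2.3 The compensator

On the open $G$-invariant set of $\Phi$ where $\mathcal{N}_\Phi$ is positive, a
compensator can be built from $\mathcal{N}$ itself. The span $\mathfrak{h}$ of
$T_1,T_2,E$ and the affine space $T_3+\mathfrak{h}$ are both preserved by
conjugation. By positivity there is exactly one
$\tau(\Phi)\in T_3+\mathfrak{h}$ that is $\mathcal{N}_\Phi$-orthogonal to
$\mathfrak{h}$. Uniqueness and (2.8) give $\tau(g\Phi)=g\tau(\Phi)g^{-1}$.
Define $\phi(\Phi)$ by
\begin{equation}
\tau(\Phi)\equiv T_3-\phi_2T_1+\phi_1T_2\equiv L(\phi)T_3L(\phi)^{-1}
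\pmod{E}.  \tag{2.9}
\end{equation}
Since $K$ commutes with $T_3$, Eq.~(2.5) yields
$\phi(g\Phi)=g\cdot\phi(\Phi)$. This is an explicit instance of the global
slices known for proper group actions~\cite{Abels}.

The mode truncation leads to the same field. A truncation is needed for
asymptotic freedom, because a complete vertical multiplet with $\kappa\ne0$
contains infinitely many flavors. A fixed finite set of modes cannot be
$G$-invariant, as the trace of $[T_1,T_2]=i\kappa$ shows. Suppose instead that
the retained modes span the range of a finite-rank orthogonal projector
$\Pi(\Phi)$, with $\Pi(g\Phi)=g\Pi(\Phi)g^{-1}$ and range in the domain of
$T_1,T_2$. Put
\begin{equation}
\phi_1=\frac{\tr(\Pi T_2)}{\kappa\tr\Pi},\qquad
\phi_2=-\frac{\tr(\Pi T_1)}{\kappa\tr\Pi}.  \tag{2.10}
\end{equation}
By (2.1) and the first line of (2.4), these functions transform as in (2.6).
Thus positivity and a covariant finite truncation each imply that the theory
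contains a compensator.

\medskip
2.4 Dressed fields and BRST transformations

Following the coset construction~\cite{CCWZ}, we apply the gauge transformation
$L(\phi(x))^{-1}$ to all fields and call the results dressed. The color and weak
potentials are unchanged, and so is $B$. By (2.4), the other components of
$\hat{\mathcal{A}}=L^{-1}\mathcal{A}L+iL^{-1}dL$ are
\begin{align}
\hat B^1&=B^1+\phi_2B-d\phi_1,\qquad \hat B^2=B^2-\phi_1B-d\phi_2, \notag\\
\hat C&=C+\phi_1B^2-\phi_2B^1-\tfrac12|\phi|^2B
-\tfrac12(\phi_1d\phi_2-\phi_2d\phi_1).  \tag{2.11}
\end{align}
We write $\hat F$ for their curvatures (2.3).

By (2.5), a local $G$ transformation acts on dressed fields as the local $K$
transformation $k(g,\phi)$. A $G$-invariant action equals its own value at
$\phi=0$, evaluated on the dressed fields. Conversely, every $K$-invariant
action for the dressed fields is $G$-invariant. Under $K$, the pair
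$\hat B^1,\hat B^2$ transforms homogeneously, with $Y=\pm1$ and $\kappa=0$.

The BRST operator acts by $s\Psi=ic\Psi$, $sc=icc$ and
$s\mathcal{A}_\mu=\partial_\mu c-i[\mathcal{A}_\mu,c]$. Equation~(2.6) gives
$\eta_1:=s\phi_1=c^1+\phi_2c^3$ and $\eta_2:=s\phi_2=c^2-\phi_1c^3$. Put
$\hat c=L^{-1}cL+iL^{-1}sL$. Its $T_1$ and $T_2$ components vanish by (2.4), so
$\hat c$ takes values in $\mathfrak{k}$. The map $c\mapsto(\eta,\hat c)$ is
invertible, and
\begin{align}
s\phi_i&=\eta_i,\qquad s\eta_i=0, \notag\\
s\hat\Psi&=i\hat c\hat\Psi,\qquad s\hat c=i\hat c\hat c,\qquad
s\hat{\mathcal{A}}_\mu=\partial_\mu\hat c-i[\hat{\mathcal{A}}_\mu,\hat c].
\tag{2.12}
\end{align}
Every bracket in (2.12) has an argument in $\mathfrak{k}$. The commutator
$[T_1,T_2]$ no longer appears, which will be used in Section~4.4.

Finally, select finitely many modes $h_f$, in complete color and weak
multiplets, and let $\Pi_0$ project onto them. For
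$\Psi(x,\xi)=\sum_f\psi_f(x)\,(L(\phi(x))h_f)(\xi)$, unitarity of $L$ gives
\begin{equation}
\int d^2\xi\,\bar\Psi i\gamma^\mu D_\mu\Psi
=\bar\psi\,i\gamma^\mu(\partial_\mu-i\Pi_0\hat{\mathcal{A}}_\mu\Pi_0)\psi .
\tag{2.13}
\end{equation}
At $\phi=0$ this is the projected Dirac Lagrangian of Ref.~\cite{H}. It is now
exactly invariant under all of $G$.

\bigskip
\textbf{3. Anomaly cancellation for all vertical generators}

\medskip
3.1 Local anomalies

Write the dressed fermions as left-handed Weyl fields in a finite-dimensional
unitary representation $R$ of $K$. Their most general vector coupling of
dimension four is given by the matrix connection
\begin{equation}
\mathsf{A}_1=\mathsf{A}_0+\hat B^1t_1+\hat B^2t_2 .  \tag{3.1}
\end{equation}
Here $\mathsf{A}_0$ is the dressed $K$ connection in $R$. The Hermitian matrices
$t_i$ transform under $K$ like $T_i$ and are otherwise arbitrary.
Equation~(2.13) is the case $t_i=\Pi_0T_i\Pi_0$. We do not assume that these
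transition matrices vanish.

For two connections define the transgression form
\[
\omega_5(\mathsf{A},\mathsf{A}')
=3\int_0^1du\,\tr[(\mathsf{A}-\mathsf{A}')\mathsf{F}_u^2],
\]
where $\mathsf{F}_u$ is the curvature of $u\mathsf{A}+(1-u)\mathsf{A}'$. Up to
normalization, the consistent anomaly $\mathfrak{a}(\hat c,\mathsf{A})$ is
determined by $s\omega_5(\mathsf{A},0)=d\mathfrak{a}$. The triangle formula of
Ma\~nes, Stora and Zumino~\cite{MSZ} states that
\begin{equation}
\omega_5(\mathsf{A}_1,0)=\omega_5(\mathsf{A}_1,\mathsf{A}_0)
+\omega_5(\mathsf{A}_0,0)+d\omega_4 ,  \tag{3.2}
\end{equation}
where $\omega_4$ is a polynomial in the two connections and their differentials.

By (2.12), both $\mathsf{A}_0$ and $\mathsf{A}_1$ transform as connections with
the same ghost $\hat c$. The first term on the right of (3.2) is therefore
invariant. Taking $s$ to commute with $d$, we obtain
\begin{equation}
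\int\mathfrak{a}(\hat c,\mathsf{A}_1)
=\int\mathfrak{a}(\hat c,\mathsf{A}_0)+s\int\omega_4 .  \tag{3.3}
\end{equation}
A local counterterm of dimension four removes the last term, and with it all
dependence on $t_1,t_2$. These matrices are traceless because they change $Y$,
so they do not enter the mixed gravitational anomaly either.

The local anomalies of $G$ thus cancel if
\begin{equation}
\tr_R\,y^3=0,\qquad \tr_R\,y=0\qquad\text{for all }y\in\mathfrak{k}. \tag{3.4}
\end{equation}
If (3.4) fails, set $\phi$, $\hat B^i$ and the dressed scalars to zero. What
remains is the ordinary anomaly of the compact group $K$, which no polynomial
counterterm removes. Hence (3.4) is also necessary. It consists of the
$[SU(3)]^3$ condition and the diagonal sums (4.44)--(4.53) of Ref.~\cite{H},
taken over the whole spectrum. The traces (4.61) and (4.62) left open there
impose no further condition.

\medskip
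3.2 Global anomalies

A $G$ bundle with a compensator is a $K$ bundle, and the fields $\hat B^i$ can
be scaled continuously to zero. When (3.4) holds, the remaining anomaly on spin
manifolds is therefore a character of the bordism group
$\Omega_5^{\mathrm{Spin}}(BK)$. We compute it by the method applied to the SM
groups in Refs.~\cite{GM,DGL}. The map
$(U,e^{i\theta T_3})\mapsto e^{i\theta/3}U$, with $U\in SU(3)_c$, has the kernel
displayed in (2.2). Thus $K\cong U(3)\times SU(2)\times U(1)$.

The integral homology of $BK$ is free and lies in even degrees, and
$\Omega_q^{\mathrm{Spin}}=\mathbb{Z},\mathbb{Z}_2,\mathbb{Z}_2,0,\mathbb{Z},0$
for $q=0,\dots,5$. The only term of total degree five in the Atiyah--Hirzebruch
spectral sequence is then $H_4(BK;\mathbb{Z}_2)$. The differentials $d_2$
entering and leaving it are dual to $Sq^2$~\cite{Tei}. The first is preceded by
reduction mod~2, which is surjective here.

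Let $c_i$, $c_2'$ and $e$ be the mod~2 Chern classes of the three factors. A
basis in degree four is $c_1^2,\,e^2,\,c_1e,\,c_2,\,c_2'$. The first two classes
span the image of $Sq^2$ and are annihilated by it. For the others,
\[
Sq^2(c_1e)=c_1^2e+c_1e^2,\qquad Sq^2c_2=c_1c_2+c_3,\qquad Sq^2c_2'=0 .
\]
Only $c_2'$ survives, so the bordism group has order at most two. Witten's
anomaly~\cite{Wit} is a nontrivial character, and hence
\begin{equation}
\Omega_5^{\mathrm{Spin}}(BK)=\mathbb{Z}_2 .  \tag{3.5}
\end{equation}
The complete list of anomaly conditions is (3.4) together with Witten's
$SU(2)_L$ parity condition.

\bigskip
\textbf{4. High-energy unitarity, central charges and renormalization}

\medskip
4.1 Admissible Lagrangians and tree unitarity

We call a local, Lorentz-invariant and $G$-invariant Lagrangian admissible under
the following conditions.
\begin{itemize}
\item[(a)] Its only vector fields are the fifteen components of $\mathcal{A}$.
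\item[(b)] Besides $\phi$, it contains finitely many dressed scalars and Weyl
fermions, in unitary representations of $K$.
\item[(c)] In the dressed fields it is a polynomial of dimension at most four,
with the standard positive kinetic terms.
\item[(d)] Its vacuum preserves color and electromagnetism and gives mass to all
other vectors.
\end{itemize}
The scalar sector is otherwise arbitrary. The fermion spectrum is also
arbitrary, except that it contains a quark doublet with $Y_Q=1/3$.

A theory is tree-unitary if its $N$-particle tree amplitudes grow no faster than
$(\text{energy})^{4-N}$ at fixed nonzero angles. Cornwall, Levin and
Tiktopoulos~\cite{CLT} studied the general Lagrangian of dimension at most four
for finitely many scalars, spinors and vectors. They proved that it is
tree-unitary exactly when it is equivalent to a spontaneously broken gauge
theory, possibly with mass terms for invariant Abelian subgroups. On-shell
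derivations are given in Refs.~\cite{LY,JKZ}, the second of which includes
massless vectors explicitly. For necessity we need two of the resulting
conditions.
\begin{itemize}
\item[(U1)] The dimension-four terms containing only vectors are, up to a total
derivative, the Yang--Mills Lagrangian of some Lie bracket $[\ ,\ ]'$ that
leaves the kinetic form invariant.
\item[(U2)] The matrices coupling the vectors to the Weyl fermions represent
this bracket.
\end{itemize}
Passing to the unitary gauge and shifting the scalars does not alter these two
kinds of terms. Diagonalizing the masses is a constant change of basis. We may
therefore apply (U1) and (U2) directly to the dressed fields. The sum rule (U2)
was used for other extra charged bosons in Ref.~\cite{BJZ}.

\medskip
4.2 The algebra of the couplings

Consider an admissible tree-unitary theory, and let $\mathcal{L}_V$ denote the
terms in (U1). We first show that the two brackets agree when one argument lies
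in $\mathfrak{k}$.

Take $\epsilon=f(x)y$ with $y\in\mathfrak{k}$. Local $K$ transformations preserve
dimensions and act linearly on matter, so $\int\mathcal{L}_V$ is invariant under
$\delta\hat{\mathcal{A}}=d\epsilon-i[\hat{\mathcal{A}},\epsilon]$. By (U1) it is
also invariant under the same expression with the primed bracket. The difference
is $\delta\hat{\mathcal{A}}=fM\hat{\mathcal{A}}$ for a constant matrix $M$. This
variation is linear and homogeneous, so it preserves the quadratic part
separately:
\begin{equation}
\int d^4x\,f\;\mathcal{N}\big(M\hat{\mathcal{A}}^\nu,\,
\partial^\mu(\partial_\mu\hat{\mathcal{A}}_\nu
-\partial_\nu\hat{\mathcal{A}}_\mu)\big)=0 .  \tag{4.1}
\end{equation}
The function $f$ is arbitrary, and the values of $\hat{\mathcal{A}}$ and of its
second derivatives at a point are independent. Hence $M=0$.

Only $Z=-i[T_1,T_2]'$ remains unknown. The product $T_1\wedge T_2$ is
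$\mathfrak{k}$-invariant, so the Jacobi identity makes $Z$ commute with
$\mathfrak{k}$. Thus $Z=\alpha T_3+\beta E$. Invariance of $\mathcal{N}$ under
the primed bracket gives
\[
\mathcal{N}(Z,T_3)=\mathcal{N}(T_1,T_1)>0,\qquad \mathcal{N}(Z,E)=0 .
\]
It follows that $Z\ne0$ and
$0<\mathcal{N}(Z,Z)=\alpha\,\mathcal{N}(T_1,T_1)$, so $\alpha>0$. With
$\zeta=-\beta/\alpha$, the elements
\begin{equation}
X_1=T_1/\sqrt\alpha,\qquad X_2=T_2/\sqrt\alpha,\qquad X_3=T_3-\zeta E \tag{4.2}
\end{equation}
obey $[X_a,X_b]'=i\epsilon_{abc}X_c$. The couplings are therefore those of the
compact algebra
\[
\mathfrak{u}=su(3)_c\oplus su(2)_L\oplus su(2)_X\oplus u(1)_E .
\]

By (U2), the fermions with a given color and isospin representation $\rho$ and a
given $\kappa$ carry a representation of $su(2)_X$. Let $d_{\rho\kappa}(x)$ be
the number of these left-handed multiplets with $Y-\zeta\kappa=x$. For all
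$\rho$ and $\kappa$ we obtain
\begin{align}
&d_{\rho\kappa}(x)=0\ \text{ unless }2x\in\mathbb{Z},\qquad
d_{\rho\kappa}(x)=d_{\rho\kappa}(-x), \notag\\
&d_{\rho\kappa}(x)\geq d_{\rho\kappa}(x+1)\ \text{ for }x\geq0 .  \tag{4.3}
\end{align}
For the quark doublet this requires
\begin{equation}
\tfrac23-2\zeta\kappa_Q\in\mathbb{Z}.  \tag{4.4}
\end{equation}
Hence $\kappa_Q\neq0$, and $\zeta$ is rational and nonzero. In particular, the
central extension must act nontrivially on the quarks.

The vector Lagrangian is also fixed. The $su(2)_X$ potentials are
$(\sqrt\alpha\hat B^1,\sqrt\alpha\hat B^2,B)$, and the potential of $\zeta E$ is
$A^0=B+\hat C/\zeta$. Put $\Xi=\hat B^1\wedge\hat B^2$ and write
$(F)^2=F_{\mu\nu}F^{\mu\nu}$. Apart from the usual color and weak terms,
\begin{align}
\mathcal{L}_V={}&-\frac1{4g_X^2}\Big[\alpha(\hat F^1)^2+\alpha(\hat F^2)^2
+(F^3+\alpha\Xi)^2\Big] \notag\\
&-\frac1{4g_0^2}\Big(F^3+\zeta^{-1}(\hat F^E-\Xi)\Big)^2 .  \tag{4.5}
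\end{align}

The terms with $\Xi$ cannot be absorbed into a kinetic form. To see this, take
$\hat B^1=dx^1$, $\hat B^2=dx^2$, $B=0$ and $\hat C=-x^1dx^2$. All curvatures
(2.3) vanish, so this configuration solves the equations of any Lagrangian
quadratic in them. Its $su(2)_X$ field strength is $\alpha X_3\,dx^1\wedge dx^2$,
whose covariant divergence is nonzero. It therefore does not solve the equations
of (4.5). No admissible theory whose vector terms have only the form
$\mathcal{N}_{AB}(\Phi)F^AF^B$ is tree-unitary.

\medskip
4.3 Allowed central charges

If some weight $x\neq0$ occurs, (4.3) requires a second multiplet with the same
$\rho$ and a hypercharge differing by one. Its electric charges differ from those
of the first by $1/2$. When all fermion charges are multiples of $1/3$, every
weight must therefore vanish, so $Y=\zeta\kappa$. With $a=\kappa_Q$ this reads
\begin{equation}
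\kappa_f=3aY_f\quad\text{for every fermion }f,\qquad
a\in\mathbb{Z}\setminus\{0\}.  \tag{4.6}
\end{equation}

This is the relation (4.56) of Ref.~\cite{H}. It now holds with a common $a$ for
any number of families, with or without right-handed neutrinos, and no anomaly
equation has been used. Anomaly cancellation cannot give this conclusion. For
three families with right-handed neutrinos it has many other
solutions~\cite{AGT}, including $B-L$ and differences of lepton-family numbers.
Equation~(4.6) excludes all of them.

Next consider a dark fermion with $I=Y=0$ and central charge $\kappa_D\neq0$, in
an otherwise arbitrary spectrum. Its weight $-\zeta\kappa_D$ is nonzero, so it
must have a partner of electric charge $\pm1/2$. Moreover
$2\zeta\kappa_D\in\mathbb{Z}$. Multiplying (4.4) by $\kappa_D$ then gives
$\frac23\kappa_D\in\mathbb{Z}$, that is,
\begin{equation}
\kappa_D\in3\mathbb{Z}.  \tag{4.7}
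\end{equation}
The dark spectrum (4.60) of Ref.~\cite{H} contains $\kappa_D=1,-4,2$. Although
it is anomaly free, it occurs in no admissible tree-unitary theory, whatever
finite set of fermions and scalars is added.

\medskip
4.4 Construction of the theory and renormalization

Conversely, let a spectrum satisfy (4.3) for some $\zeta$. Choose $\alpha>0$ and
define $\mathfrak{u}$ by (4.2). Take
$d_{\rho\kappa}(j)-d_{\rho\kappa}(j+1)$ copies of the spin-$j$ representation of
$su(2)_X$ for each $\rho$, $\kappa$ and $j\ge0$. This is a representation of
$\mathfrak{u}$ whose restriction to $\mathfrak{k}$ is the given spectrum.

Since $\zeta$ is rational and nonzero, there is an integer $\kappa_S$ such that
$j_S=-\zeta\kappa_S$ is positive and lies in $\frac12\mathbb{Z}$. Choose also an
integer $\kappa_H$ such that $j_H=1-\zeta\kappa_H$ is nonnegative and lies in
$\frac12\mathbb{Z}$. The value $\kappa_H=0$ is always possible. For the spectrum
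(4.6), the choice $\kappa_H=3a$ gives $j_H=0$ and allows the SM Yukawa couplings.

Introduce a real $su(2)_X$ triplet $\Sigma$, a weak singlet $\chi_S$ and a weak
doublet $\chi_H$. The last two have spins $j_S,j_H$ under $su(2)_X$ and central
charges $\kappa_S,\kappa_H$. Consider the ordinary $\mathfrak{u}$ gauge theory of
these fields with a potential proportional to
\begin{equation}
(\Sigma^a\Sigma^a-u^2)^2+\sum_{r=S,H}\Big[(|\chi_r|^2-w_r^2)^2
+|(\Sigma^aX_a-j_ru)\chi_r|^2\Big],  \tag{4.8}
\end{equation}
where $u,w_r>0$. At a zero of (4.8) we can rotate $\Sigma$ to $(0,0,u)$, which
breaks $\mathfrak{u}$ to $\mathfrak{k}$. Each $\chi_r$ is then a highest-weight
vector. That of $\chi_S$ has $Y=0$ and $\kappa\neq0$, and that of $\chi_H$ is a
weak doublet with $Y=1$. Exactly color and electromagnetism remain unbroken.

Let $\mathcal{V}_0$ be the subspace $\Sigma^1=\Sigma^2=0$ of the scalar space. It
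is $K$-invariant, has codimension two and contains the vacuum. It is transverse
there to the directions generated by $X_1$ and $X_2$. Only these properties will
be used.

We define the TB Lagrangian as that of the $\mathfrak{u}$ theory, with the
scalars restricted to $\mathcal{V}_0$ and all fields read as dressed fields. In
particular the potentials are given by (2.11). This Lagrangian is $K$-invariant,
and hence $G$-invariant by Section~2.4. It satisfies (a)--(d).

We now compare the two theories off shell. By transversality and the inverse
function theorem, each scalar configuration of the $\mathfrak{u}$ theory near the
vacuum is uniquely of the form
\[
e^{i(\pi_1X_1+\pi_2X_2)}\,\hat\Phi,\qquad \hat\Phi\in\mathcal{V}_0,
\]
with small $\pi$. Dress all its fields and ghosts with this exponential in place
of $L(\phi)$. By gauge invariance the Lagrangian becomes independent of $\pi$ and
equals the TB Lagrangian. The dressed ghost must keep $\hat\Phi$ in
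$\mathcal{V}_0$, so by transversality it lies in $\mathfrak{k}$. The other two
ghosts can be traded for $s\pi_i$. The two brackets agree when one argument is in
$\mathfrak{k}$, so the BRST transformations are exactly (2.12), with $\pi$ in
place of $\phi$.

Identifying the dressed variables and setting
\begin{equation}
\pi_i=\sqrt\alpha\,\phi_i,\qquad s\pi_i=\sqrt\alpha\,\eta_i  \tag{4.9}
\end{equation}
thus gives a local change of variables with a local inverse. It carries the
action and BRST operator of the TB theory into those of the $\mathfrak{u}$
theory. Their tree amplitudes coincide, and the TB theory is tree-unitary. This
relation involves no limit. It differs from the contraction of
Ref.~\cite{Tsey}, which starts from $SU(2)\times U(1)$ with a ghost-like $U(1)$
field.

Suppose in addition that (3.4) holds. An invariant polynomial on $\mathfrak{u}$
is determined by its values on a Cartan subalgebra, and $\mathfrak{k}$ contains
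one. The $\mathfrak{u}$ theory is therefore free of local anomalies, and the
rotation of the fermions in our change of variables produces no anomalous term.
The rest of the Jacobian is block triangular, with no derivatives in its diagonal
blocks. Its logarithm is proportional to $\delta^4(0)$ and vanishes in
dimensional regularization.

Express the $R_\xi$ gauge-fixing fermion of the $\mathfrak{u}$ theory in TB
variables. It is local, and its BRST variation is a gauge-fixing and ghost term
for $G$. In this gauge the complete TB action is the $R_\xi$ action of the
$\mathfrak{u}$ theory in other variables.

We can now apply a standard result~\cite{tH,BRS,KO,Kraus}. An anomaly-free Higgs
theory with compact gauge algebra, including all invariant couplings of dimension
at most four, is renormalizable to all orders with its Slavnov--Taylor identities
intact. Its BRST cohomology has positive norm and carries a unitary $S$ matrix,
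with the usual infrared qualifications for gluons and photons. Each of its
finitely many invariant counterterms becomes a local $G$-invariant TB counterterm
under (4.9). Together with Section~4.2, this proves the main result.

\medskip
\emph{A finite fermion spectrum containing the quark doublet occurs in an
admissible tree-unitary TB theory if and only if it satisfies (4.3) for some real
$\zeta$. The vector terms then have the form (4.5). If the spectrum also
satisfies (3.4), it occurs in an admissible theory that is renormalizable and
unitary to all orders of perturbation theory.}

\bigskip
\textbf{5. Minimal model and the color beta function}

\medskip
5.1 The lowest-level condensate

For the SM fermions a smaller scalar sector suffices. Take three families,
represented by the modes $n=1,2,3$, and one Higgs doublet $H$. Give all of them
$\kappa=6Y$:
\begin{equation}
\begin{array}{c|rrrrrr}
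& Q_L & u_R & d_R & L_L & e_R & H\\ \hline
Y & 1/3 & 4/3 & -2/3 & -1 & -2 & 1\\
\kappa & 2 & 8 & -4 & -6 & -12 & 6
\end{array}  \tag{5.1}
\end{equation}
This is (4.6) with $a=2$ and $\zeta=1/6$. The choice $a=1$ of Ref.~\cite{H} is
covered by Section~4.4 with $j_S=1$.

Within each fermion field the retained modes have the same $m$, so
$\Pi_0T_i\Pi_0=0$ for $i=1,2$. The Lagrangian (2.13) is then that of the SM, with
hypercharge coupled to $A^0=B+6\hat C$. The conditions (3.4) reduce to the SM
hypercharge sums, and there are twelve weak doublets. By Section~3 the model has
no local or global anomaly.

Reference~\cite{H} associates the level $n=0$ with a vacuum condensate. We take
it to have $m=0$ and $\kappa=-3$, and let it move in the vertical plane:
\begin{equation}
\mathcal{S}(x,\xi)=S(x)\,\big(L(\phi(x))h_{0,0,-3}\big)(\xi),\qquad
h_{0,0,-3}=\sqrt{\frac3{2\pi}}\,e^{-3|\xi|^2/4}.  \tag{5.2}
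\end{equation}
Its modulus is a Gaussian centered at $\xi=-\phi(x)$. The compensator is thus the
position of the condensate in the fiber, up to sign. In the state $h_{0,0,-3}$
one has $T_3=0$, $\langle T_i\rangle=0$ and
$\langle T_iT_j+T_jT_i\rangle=3\delta_{ij}$ for $i,j=1,2$. Therefore
\begin{equation}
\int d^2\xi\,|D_\mu\mathcal{S}|^2=|(\partial_\mu+3i\hat C_\mu)S|^2
+\tfrac32|S|^2\big(\hat B^1_\mu\hat B^{1\mu}+\hat B^2_\mu\hat B^{2\mu}\big).
\tag{5.3}
\end{equation}

Compare this with an $su(2)_X$ doublet $\chi$ of central charge $-3$, taking
$\alpha=6$. Its upper component has $T_3=\frac12-\frac12=0$. On the subspace
$\chi=(S,0)^T$,
\[
D_\mu\chi=\Big((\partial_\mu+3i\hat C_\mu)S,\;
-\tfrac{i\sqrt6}{2}(\hat B^1_\mu+i\hat B^2_\mu)S\Big)^T ,
\]
so $|D_\mu\chi|^2$ equals (5.3). For $\langle S\rangle\ne0$ this subspace, with
$H$ arbitrary, has all the properties required of $\mathcal{V}_0$. No triplet is
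needed.

The complete Lagrangian is
\begin{align}
\mathcal{L}={}&\mathcal{L}_{\mathrm{SM}}[A^0]
+\int d^2\xi\,|D_\mu\mathcal{S}|^2-V
-\frac1{4g_0^2}\big(F^3+6\hat F^E-6\Xi\big)^2 \notag\\
&-\frac1{4g_X^2}\Big[6(\hat F^1)^2+6(\hat F^2)^2+(F^3+6\Xi)^2\Big]. \tag{5.4}
\end{align}
Here $\mathcal{L}_{\mathrm{SM}}[A^0]$ is the SM Lagrangian of the dressed fields,
without its hypercharge kinetic term and Higgs potential. With
$\Delta_H=|H|^2-v^2/2$ and $\Delta_S=|S|^2-w^2/2$, the potential is the positive
definite quadratic form
\[
V=\lambda_H\Delta_H^2+\lambda_S\Delta_S^2+\lambda_{HS}\Delta_H\Delta_S .
\]
The doublet $\chi$ has no Yukawa coupling, because all fermions are $su(2)_X$
singlets. It can enter an invariant potential only through $|\chi|^2$. Apart from
topological terms and a constant, (5.4) thus contains every invariant coupling.
By Section~4.4 it is renormalizable and unitary to all orders.

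The charged masses are $m_W=gv/2$ and $m_B=g_Xw/2$, where $g$ is the weak
coupling. The neutral mass term is
\[
\tfrac18v^2(W^3-2A^0)^2+\tfrac92w^2\hat C^2 .
\]
Its only null direction is $\hat C=0$, $W^3=2B$, which is the photon. Beyond the
SM, the spectrum consists of $B^\pm$, one massive neutral vector and one real
scalar. The $B^\pm$ are stable, since all other charges are multiples of $1/3$.
The compact theory underlying (5.4) belongs to the well-studied class of
$SU(2)\times SU(2)\times U(1)$ models~\cite{G221}.

\medskip
5.2 Beta functions

Since the whole theory is renormalizable, its couplings have beta functions with
all vertical gauge fields dynamical. They can be computed in the compact
variables. The only colored fields are the gluons and six quark flavors. In
minimal subtraction, the terms of $\beta_{g_s}$ containing only $g_s$ are
therefore those of QCD at every order.

The general two-loop formula~\cite{Jones,MV} involves only the representations
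and Yukawa couplings of the colored fields. These fields are $su(2)_X$ singlets
with the SM charges, so $g_X$ does not appear:
\begin{align}
\beta_{g_s}={}&-\frac{7g_s^3}{16\pi^2}
+\frac{g_s^3}{(16\pi^2)^2}\Big[-26g_s^2+\frac92g^2+\frac{22}3g_0^2 \notag\\
&\qquad\qquad-2\tr(y_u^\dagger y_u+y_d^\dagger y_d)\Big]+\dots  \tag{5.5}
\end{align}
Here $y_u,y_d$ are the quark Yukawa matrices. This is the SM expression with
hypercharge coupling $g'=2g_0$, and color is asymptotically free.

The one-loop coefficient of each gauge coupling is
$-\frac{11}3C_A+\frac23\sum T(R)+\frac13\sum T(R')$. The sums run over Weyl
fermions and complex scalars, respectively. For $g_X$ it equals
$-\frac{22}3+\frac16$. For $g_0$, whose charge is $\kappa/6$, it equals
$\frac23\cdot40+\frac13(2+\frac12)$. The weak coupling runs as in the SM. Thus
\begin{equation}
16\pi^2\big(\beta_g,\ \beta_{g_X},\ \beta_{g_0}\big)
=\Big(-\frac{19}6g^3,\ -\frac{43}6g_X^3,\ \frac{55}2g_0^3\Big).  \tag{5.6}
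\end{equation}
The self-coupling of the $B^\pm$ is also asymptotically free. The Abelian
coupling grows with energy, as it does in the SM.

\bigskip
\textbf{6. Conclusion and outlook}

The internal gauge theory on the tangent bundle can be made positive, anomaly
free and renormalizable without enlarging its gauge group. Its constant kinetic
form must be replaced, and within the admissible class tree unitarity fixes the
replacement to be (4.5). The allowed fermion spectra are exactly those satisfying
(4.3) and the anomaly conditions of Section~3. For ordinary electric charges the
central charge must be proportional to hypercharge in all families. Dark fermions
with nonzero central charge require partners of charge $\pm1/2$.

The result also limits the role of the noncompact generators. In every positive
theory they act by shifting the compensator. In a tree-unitary theory the
scattering of their gauge bosons is governed by the compact algebra $su(2)_X$. In
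the minimal model, the center of the vertical condensate supplies the
longitudinal modes of $B^\pm$, and its phase supplies that of the extra neutral
boson.

The equivalence with the compact theory is perturbative, and the analysis
concerns finitely many retained modes. We have not classified the scalar sectors,
derived the number of families or the fermion masses, or treated the teleparallel
couplings of Ref.~\cite{H}. The stable vector boson of charge $1/2$ is the most
distinctive feature of the minimal model. Its collider and cosmological
constraints are a natural subject for further work.

\bigskip
\textbf{Data availability}

This work is analytical and uses no data.

\end{document}
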